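\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mQ}{\mathbb Q}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mR}{\mathbb R}
\newcommand{\mF}{\mathbb F}
\newcommand{\mH}{\mathbb H}
\newcommand{\tK}{\tilde K}
\newcommand{\G}{\Gamma}
\newcommand{\vc}{\mathcal{VC}}
\newcommand{\fin}{\mathcal{FIN}}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lcm}{lcm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{lemma}[Thm]{Lemma}
\newtheorem{proposition}[Thm]{Proposition}
\newtheorem{corollary}[Thm]{Corollary}
\newtheorem{example}[Thm]{Example}

\begin{document}

\title[Lower algebraic $K$-theory of reflection groups]
{Lower algebraic $K$-theory of hyperbolic reflection groups: a short computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be generated by the reflections in the faces of a finite volume
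Coxeter polyhedron $P\subset\mH^3$. Lafont, Magurn and Ortiz expressed the lower
algebraic $K$-theory of $\mZ\G$ in terms of the vertices, edges and dihedral
angles of $P$. We give a short proof of their formulas, based on the exact
sequence of a graph and on the antipodal map at a vertex. Along the way, we obtain
$K_{-1}$ and $Wh$ for all the vertex and edge stabilizers from a single count of
cyclic subgroups.
\end{abstract}

\maketitle

\section{Introduction}

Whether an $h$-cobordism is a product, or a finitely dominated space has the
homotopy type of a finite complex, is decided by an element in the lower algebraic
$K$-theory of the fundamental group $G$. We write $Wh_q(G)$ for $Wh(G)$ if $q=1$,
for $\tK_0(\mZ G)$ if $q=0$, and for $K_q(\mZ G)$ if $q<0$. When $G$ is infinite,
one hopes to read these groups off from a space on which $G$ acts.

Lafont and Ortiz \cite{LO1}, \cite{LO2} did this for the reflection groups of the
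32 Coxeter tetrahedra in $\mH^3$. Lafont, Magurn and Ortiz \cite{LMO} then treated
the reflection group $\G$ of an arbitrary finite volume Coxeter polyhedron
$P\subset\mH^3$. Our aim is a simpler proof of their result. We recover Theorems 1,
5 and 6 of \cite{LMO}, together with the integral formulas of Sections 4.2 and 5
there (numbering refers to the arXiv version). We quote the Farrell-Jones conjecture for $\G$
and published results on finite and virtually cyclic groups, as \cite{LMO} does.
We use nothing that is proved in \cite{LMO}.

Section 2 contains the background, and a direct proof of the splitting
$$Wh_q(\G)\cong h_q^{\G}(\mH^3)\oplus\bigoplus_{\ell}\Nil_q(\G_\ell)
\qquad (q\leq 1).$$
The first term is an equivariant homology group, and $\ell$ runs over the orbits of
those lines which extend an edge of $P$ and have infinite stabilizer. This splitting
is due to Lafont and Ortiz \cite[Section 3]{LO2}, who derived it from relative
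hyperbolicity and a separate result on cusp groups. We cone off lines, following
\cite{LO1} and \cite{LW}, but only the lines that extend edges. All the other cells of the
classifying space are \emph{negligible}, a term we borrow from Farley and Ortiz
\cite{FO}. Cusps then need no separate treatment.

In Section 3 we turn to the finite stabilizers. In \cite{LMO}, Carter's formula
for $K_{-1}$ is evaluated group by group and field by field. We organize the sum by
cyclic subgroups instead, and find that the contribution of each one depends only
on its order. Lehner \cite{Le} uses a related count of Galois orbits in his machine
computations.

In Section 4 we compute $h_q^{\G}(\mH^3)$. Quinn's spectral sequence, with its
five cases, is replaced by the exact sequence of a graph. This sequence splits
because two edges with angles at most $\pi/5$ never meet. The one inclusion that
is not a retract, $D_5\subset A_5\times\mZ_2$, was the subject of a separate
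calculation in \cite[Section 7.3]{LO2}; here it is settled by Mackey's formula.

In Section 5 we identify the groups $\G_\ell$. The longest element of a vertex
group tells us how a line continues through that vertex. This idea goes back to
Deodhar \cite{De}, and appears in \cite{LMO} for one type of closed geodesic.
Applied at every vertex, it replaces a second division into five cases.

The outcome is Theorem \ref{main}, which gives:
\begin{itemize}
\item $K_{-1}(\mZ\G)$, as a free abelian group of explicit rank;
\item $Wh(\G)$, as a free abelian group of explicit rank plus Nil-groups of
dihedral groups;
\item $\tK_0(\mZ\G)$, in terms of class groups of finite groups and Nil-groups of
dihedral groups.
\end{itemize}
The Appendix applies it to a family of cubes.

\section{Background material: reflection groups, negligible cells, and the
splitting formula}

We first fix the geometric notation (Section 2.1) and state the results we
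quote (Section 2.2). We then prove the splitting formula (Section 2.3).

\subsection{Hyperbolic reflection groups}
Let $P\subset\mH^3$ be a convex polyhedron of finite volume, with dihedral angle
$\pi/n_e$ along each edge $e$. The integer $n_e\geq2$ is the \emph{label} of $e$.
Let $\G$ be the group generated by the reflections in the faces. The following
facts are standard \cite[Chapter 6]{Da}.

The group $\G$ is discrete. Its defining relations are $s^2=1$ for each face, and
$(ss')^{n_e}=1$ for two faces meeting along $e$. Each orbit meets $P$ exactly once,
and the stabilizer of a point of $P$ is generated by the reflections in the faces
containing it. Thus $\G_e\cong D_{n_e}$, the dihedral group of order $2n_e$. The
\emph{type} of a vertex is the list of labels of its edges. For a finite vertex
$v$ the possibilities are
$$\begin{array}{c|cccc}
\text{type}&(2,2,n)&(2,3,3)&(2,3,4)&(2,3,5)\\ \hline
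\G_v&D_n\times\mZ_2&S_4&S_4\times\mZ_2&A_5\times\mZ_2.
\end{array}$$
An ideal vertex has type $(3,3,3)$, $(2,4,4)$, $(2,3,6)$ or $(2,2,2,2)$.

Let $\Sigma\subset\mH^3$ be the union of the translates of the edges of $P$.
Outside $\Sigma$, every stabilizer is trivial or generated by one reflection. An
\emph{axis} is a complete geodesic contained in $\Sigma$. Each edge of $\Sigma$
lies on exactly one axis, the fixed line of its stabilizer. We write $\G_\ell$ for
the setwise stabilizer of an axis $\ell$; it is finite or infinite virtually
cyclic. A triangulation of $P$ makes $\mH^3$ a $\G$-CW-complex, with $\Sigma$ and
the axes as subcomplexes. It is a model for $E_{\fin}\G$.

\subsection{The isomorphism conjecture and Nil-groups}
Let $H_*^G$ be the equivariant homology theory with $H_q^G(G/H)=K_q(\mZ H)$
\cite{DL}. We work with its Whitehead version: $h_q^G(Z)$ is the relative
$H_q^G$-group of the projection $EG\times Z\to Z$. This is again an equivariant
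homology theory, and $h_q^G(G/H)=Wh_q(H)$. A group $H$ is \emph{negligible} if
$Wh_q(H)=0$ for all $q\leq1$. We quote four results.

\begin{enumerate}
\item[(A)] The map $h_q^{\G}(E_{\vc}\G)\to Wh_q(\G)$ is an isomorphism for $q\leq1$,
where $\vc$ is the family of virtually cyclic subgroups \cite{FJ1}, \cite{BFJP}.

\item[(B)] Let $V$ act properly and cocompactly on $\mR$ by isometries, with kernel
$F$. Let $\alpha$ be the automorphism of $F$ induced by an element acting as a
minimal translation. Then $h_q^V(\mR)\to Wh_q(V)$ is split injective for all $q$,
with cokernel
$$\Nil_q(V)\cong\begin{cases}
NK_q(\mZ F;\alpha)\oplus NK_q(\mZ F;\alpha^{-1}),&V/F\cong\mZ,\\
NK_q(\mZ F;\alpha),&V/F\cong D_\infty.\end{cases}$$
See \cite[Theorem 1.5 and Lemma 3.1]{DQR}, and also \cite{DKR}. When $\alpha=1$
these are the Bass Nil-groups $NK_q(\mZ F)$.

\item[(C)] For finite $F$, the group $NK_q(\mZ F;\alpha)$ is zero for $q<0$
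\cite{FJ2} and torsion for $q=0,1$ \cite{KT}. If $|F|$ is square-free, then
$NK_q(\mZ F)=0$ for $q\leq1$ \cite{Ha}, \cite{HL}.

\item[(D)] The groups $1$, $\mZ_2$, $D_2$, $D_3$, $D_4$ are negligible, and
$K_q(\mZ F)=0$ for $F$ finite and $q\leq-2$ \cite{C}, \cite[Section 8.1.2]{LR}.
\end{enumerate}

The sources state (A) and (B) for $H_*$. Statement (A) passes to $h_*$ by the five
lemma. Statement (B) passes to $h_*$ because the split surjection
$K_q(\mZ V)\to\Nil_q(V)$ factors through $Wh_q(V)$.

\subsection{The splitting formula}

\begin{lemma}\label{cells}
If $Z$ is obtained from a $G$-CW-complex $Y$ by attaching cells with negligible
stabilizers, then $h_q^G(Y)\to h_q^G(Z)$ is an isomorphism for $q\leq1$.
\end{lemma}

\begin{proof}
A $0$-cell $G/H$ adds a direct summand $Wh_q(H)$, which is zero for $q\leq1$. A
cell $G/H\times D^k$ with $k\geq1$ has relative homology $Wh_{q-k}(H)$, which is
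zero for $q\leq2$. Induct over the skeleta and pass to the limit.
\end{proof}

Let $\mathcal N$ be the family of subgroups of $\G$ that embed in
$\mZ_2\times D_\infty$. Its members are negligible. For the finite ones this is
(D). An infinite one acts on $\mR$ with kernel of order at most $2$ and with
stabilizers among $1,\mZ_2,D_2$, so Lemma \ref{cells}, (B) and (C) apply.

\begin{proposition}\label{split}
For $q\leq1$,
$$Wh_q(\G)\cong h_q^{\G}(\mH^3)\oplus\bigoplus_\ell\Nil_q(\G_\ell),$$
with one summand for each orbit of axes with infinite stabilizer.
\end{proposition}

\begin{proof}
Let $Y$ be obtained from $\mH^3$ by attaching a cone $C\ell$ along each axis
$\ell$. We claim that $Y^V$ is contractible for every $V\in\vc\setminus\mathcal N$.

If $V$ is finite, then $Y^V$ is the nonempty convex set $(\mH^3)^V$ with cones
attached along nonempty convex sets $\ell^V$, and the claim is clear. If $V$ is
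infinite, it has a finite normal subgroup $F$ with $V/F\cong\mZ$ or $D_\infty$.
The group $F$ is nontrivial, since $V\notin\mathcal N$. Nor is it generated by a
reflection: otherwise $V=F\times V'$, where $V'\cong V/F$ preserves each side of
the mirror, and again $V\in\mathcal N$. So the totally geodesic subspace
$(\mH^3)^F$ lies in $\Sigma$. It is $V$-invariant, hence not a point, hence an axis
$\ell$. An element of infinite order in $V$ translates $\ell$, and so preserves no
other line. Thus $Y^V$ is the apex of $C\ell$, which proves the claim.

The join $Y*E_{\mathcal N}\G$ has virtually cyclic stabilizers, and its $V$-fixed
set $Y^V*(E_{\mathcal N}\G)^V$ is contractible for every $V\in\vc$. So it is a model
for $E_{\vc}\G$. Its cells outside $Y$ have stabilizers in $\mathcal N$. By (A) and
Lemma \ref{cells}, $Wh_q(\G)\cong h_q^{\G}(Y)$ for $q\leq1$.

By excision, $h_*^{\G}(Y,\mH^3)$ is the sum, over the orbits of axes, of the groups
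$h_*^{\G_\ell}(C\ell,\ell)$. Such a summand is zero if $\G_\ell$ is finite.
Otherwise, by (B), it is $\Nil_*(\G_\ell)$, and it lifts to $h_*^{\G_\ell}(C\ell)$
and hence to $h_*^{\G}(Y)$. Therefore the long exact sequence of $(Y,\mH^3)$ splits.
\end{proof}

\section{Lower algebraic $K$-theory of the finite stabilizers}

In this section $G\subset O(3)$ is the stabilizer of an edge or of a finite vertex.
We compute $K_{-1}(\mZ G)$ and $Wh(G)$ together (Section 3.1), and list the class
groups that we need (Section 3.2).

\subsection{The groups $K_{-1}(\mZ G)$ and $Wh(G)$}
For a field $k$, let $r_k$ be the number of simple $kG$-modules. For each of our
groups, $\mQ G$ is a product of matrix algebras over totally real fields. In
particular every element is conjugate to its inverse, and all Schur indices are
$1$. By Carter's theorem \cite{C}, the latter implies that $K_{-1}(\mZ G)$ is free
abelian of rank
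\begin{equation}\label{carter}
1-r_{\mQ}+\sum_{p\mid|G|}(r_{\mQ_p}-r_{\mF_p}).
\end{equation}
Also $SK_1(\mZ G)=0$ (\cite{Ma1}, \cite{Ma2}, \cite[Section 5]{LO2}), so by theorems
of Bass and Wall, $Wh(G)$ is free abelian of rank $r_{\mR}-r_{\mQ}$ \cite{Ol}.

For $d\geq1$ and a prime $p$, write $d=p^\nu\mu$ with $p\nmid\mu$, and set
$g_p(d)=[\mZ_\mu^*:\langle-1,p\rangle]$. Define
$$\kappa(d)=-1+\sum_{p\mid d}g_p(d)\quad(d\geq2),\qquad
\omega(d)=\frac{\phi(d)}2-1\quad(d\geq3),$$
and $\kappa(1)=\omega(1)=\omega(2)=0$. Note that $\kappa$ vanishes on prime powers.

\begin{Thm}\label{finite}
The groups $K_{-1}(\mZ G)$ and $Wh(G)$ are free abelian of ranks $\sum\kappa(|C|)$
and $\sum\omega(|C|)$ respectively, where $C$ runs over the conjugacy classes of
cyclic subgroups of $G$.
\end{Thm}

\begin{proof}
Let $T_d(k)\subset\mZ_d^*$ be the Galois group of $k(\zeta_d)/k$. By the Berman-Witt
theorem \cite[(21.5), (21.25)]{CR}, $r_k$ counts the elements of $G$ of order not
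divisible by the characteristic of $k$, up to conjugacy and up to replacing an
element $x$ of order $d$ by $x^j$ with $j\in T_d(k)$.

Let $x$ generate $C$, of order $d$. Then $x$ is conjugate to $x^{-1}$. Comparing
eigenvalues in $O(3)$ shows that it is conjugate to no generator of $C$ other than
$x^{\pm1}$. So the class of $C$ contributes $[\mZ_d^*:\langle-1,T_d(k)\rangle]$ to
$r_k$, unless the characteristic divides $d$.

This index is $1$ for $k=\mQ$ and $\omega(d)+1$ for $k=\mR$, which gives the rank of
$Wh(G)$. It is $g_p(d)$ for $k=\mQ_p$, because
$T_d(\mQ_p)=\mZ_{p^\nu}^*\times\langle p\rangle$ \cite[IV, \S4]{Se}. If $p\nmid d$,
it is also $g_p(d)$ for $k=\mF_p$. Hence a nontrivial $C$ contributes $\kappa(d)$ to
\eqref{carter}, while the trivial subgroup cancels the initial $1$.
\end{proof}

We use the arithmetic functions of \cite{LMO}. Let $\delta(n)$ be the number of
divisors of $n$, let $\epsilon(n)$ be $1$ for odd $n$ and $2$ for even $n$, and let
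$\nu_p(n)$ be the exponent of $p$ in $n$. Set
$$\sigma_p(n)=\sum_{d\mid n,\ p\nmid d}g_p(d),\qquad
\tau(n)=\sum_{p\mid n}\nu_p(n)\sigma_p(n).$$

\begin{corollary}\label{table}
For $n\geq2$, the ranks are as follows:
$$\begin{array}{c|c|c}
G&\rk K_{-1}(\mZ G)&\rk Wh(G)\\ \hline
D_n&1-\delta(n)+\tau(n)&(n+\epsilon(n))/2-\delta(n)\\
D_n\times\mZ_2&1-2\delta(n)+2\tau(n)+\sigma_2(n)&n+\epsilon(n)-2\delta(n)\\
S_4&0&0\\
S_4\times\mZ_2&1&0\\
A_5\times\mZ_2&2&2
\end{array}$$
\end{corollary}

\begin{proof}
Only subgroups of order greater than $2$ contribute. In $D_n$ these are among the
rotation groups $\langle a_d\rangle$, one of each order $d\mid n$. Since $g_p(d)$
ignores the $p$-part of $d$, we have $\sum_{d\mid n}\sum_{p\mid d}g_p(d)=\tau(n)$.
Together with $\sum_{d\mid n}\phi(d)=n$, this gives the first row.

In $D_n\times\mZ_2$, with $z$ generating the second factor, they are among the
normal subgroups $\langle a_d\rangle$ and $\langle a_dz\rangle$, of orders $d$ and
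$\lcm(2,d)$. For odd $d>1$ we have $\omega(2d)=\omega(d)$ and
$\kappa(2d)=\kappa(d)+g_2(d)$. So the second row is twice the first, with
$\sigma_2(n)-1$ added to the rank of $K_{-1}$.

Finally, $(\kappa,\omega)$ equals $(0,0)$ for $d\leq4$, and $(0,1)$, $(1,0)$,
$(1,1)$ for $d=5,6,10$. The classes of cyclic subgroups of order greater than $4$
are: none in $S_4$; one of order $6$ in $S_4\times\mZ_2$; and one of each of the
orders $5,6,10$ in $A_5\times\mZ_2$.
\end{proof}

\subsection{The class group $\tK_0(\mZ G)$}
As in \cite{LMO}, we leave this group unevaluated for large $n$, and quote the small
cases from \cite{EM} and \cite[Section 5]{LO2}. It vanishes for $D_n$ with $n\leq6$,
and for $D_3\times\mZ_2$, $D_5\times\mZ_2$ and $S_4$. It is $\mZ_2$ for
$D_2\times\mZ_2$ and $A_5\times\mZ_2$, it is $\mZ_4$ for $D_4\times\mZ_2$ and
$S_4\times\mZ_2$, and it is $(\mZ_2)^2$ for $D_6\times\mZ_2$.

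\section{Homology of $E_{\fin}\G$}

\subsection{The exact sequence of the $1$-skeleton}
Let $T$ be the finite graph obtained from the $1$-skeleton of $P$ by cutting each
edge $e$ short at each of its ideal ends. Each cut point $v$ becomes a vertex of
valence one, with $\G_v=\G_e$.

\begin{Thm}\label{graph}
For $q\leq1$ there is a split exact sequence
$$0\to\bigoplus_{e\in T}Wh_q(\G_e)\xrightarrow{\ \partial\ }
\bigoplus_{v\in T}Wh_q(\G_v)\to h_q^{\G}(\mH^3)\to0,$$
where $\partial$ is, on each edge, the difference of the maps induced by the
inclusions into the stabilizers of its two endpoints.
\end{Thm}

\begin{proof}
By Lemma \ref{cells} we may replace $\mH^3$ by $\Sigma$, and then by its equivariant
deformation retract $\G\cdot T$. In view of the long exact sequence of this graph
relative to its vertices, it suffices to show that $\partial$ is split injective
for all $q\leq1$.

By (D), only the edges with $n_e\geq5$ matter. No two of them share a vertex of $T$,
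by the list of types. So it is enough to show that $Wh_q(\G_e)\to Wh_q(\G_v)$ is
split injective when $v$ is an endpoint of such an edge $e$.

Unless $v$ has type $(2,3,5)$, the group $\G_e$ is a retract of $\G_v$. In type
$(2,3,5)$, the projection $\G_v\to A_5$ maps $\G_e\cong D_5$ isomorphically onto the
normalizer $D$ of a Sylow $5$-subgroup. The action of $A_5$ on its six Sylow
$5$-subgroups is doubly transitive, so $A_5=D\sqcup DgD$ with
$D\cap gDg^{-1}\cong\mZ_2$. By Mackey's formula, induction from $D$ to $A_5$ followed
by restriction to $D$ is the identity plus a map that factors through
$Wh_q(\mZ_2)=0$.
\end{proof}

\subsection{Explicit formulas}
Let $E_n$ be the number of edges with label $n$, and $N_{abc}$ the number of finite
vertices of type $(a,b,c)$. Put
\begin{align*}
\rho_1&=\frac32\sum_{n\geq2}E_n\big(n+\epsilon(n)-2\delta(n)\big),\\
\rho_{-1}&=N_{223}+N_{234}+N_{235}+2N_{226}+2E_5+E_6\\
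&\qquad+\sum_{n\geq7}E_n\big(1-3\delta(n)+3\tau(n)+2\sigma_2(n)\big),\\
A&=(\mZ_2)^{N_{222}+N_{235}+2N_{226}}\oplus(\mZ_4)^{N_{224}+N_{234}}\oplus
\bigoplus_{n_e\geq7}\frac{\tK_0(\mZ[D_{n_e}\times\mZ_2])^2}{\tK_0(\mZ D_{n_e})}.
\end{align*}
In \cite{LMO} the exponent $N_{224}+N_{234}$ is written $2E_4-2u$, where $u$ counts
the ideal vertices of type $(2,4,4)$. Both expressions count the finite ends of
edges with label $4$.

\begin{corollary}\label{ranks}
The group $h_q^{\G}(\mH^3)$ is isomorphic to $\mZ^{\rho_1}$, $A$, $\mZ^{\rho_{-1}}$
for $q=1,0,-1$ respectively, and is zero for $q\leq-2$.
\end{corollary}

\begin{proof}
For $q\leq-2$ use (D). Recall that an edge with label $5$ or $n\geq7$ has two finite
ends, which have type $(2,2,n)$ if $n\geq7$. The case $q=0$ is now immediate from
Theorem \ref{graph} and Section 3.2.

For $q=\pm1$, the group is a direct summand of a finitely generated free abelian
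group. Its rank is the sum of the vertex ranks minus the sum of the edge ranks,
which we read from Corollary \ref{table}. The pairs
$(\rk K_{-1},\rk Wh)$ contributed are:
\begin{itemize}
\item $\big(1-3\delta(n)+3\tau(n)+2\sigma_2(n),\ \frac32(n+\epsilon(n)-2\delta(n))\big)$
by an edge with label $n\geq7$ and its ends;
\item $(E_6+2N_{226},\,0)$ by all the edges with label $6$ and their ends;
\item $(2E_5+N_{235},\,3E_5)$ by all the edges with label $5$ and their ends;
\item $(N_{223}+N_{234},\,0)$ by everything else.
\end{itemize}
Since $n+\epsilon(n)-2\delta(n)$ is $0$ for $n=2,3,4,6$ and $2$ for $n=5$, the totals
are $\rho_{-1}$ and $\rho_1$.
\end{proof}

With Proposition \ref{split} and (C), this already shows that
$K_{-1}(\mZ\G)\cong\mZ^{\rho_{-1}}$ and $Wh(\G)\otimes\mQ\cong\mQ^{\rho_1}$. These are
Theorems 6 and 5 of \cite{LMO}.

\section{Cokernels of relative assembly maps for the axes}

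It remains to list the orbits of axes, and to find the automorphism $\alpha$ of (B)
for each of them.

Let $v$ be a finite vertex, and let $-1$ be the antipodal map of the tangent space
at $v$. It preserves every mirror through $v$, so a unique element $w_v\in\G_v$ (the
longest element) carries the tangent cone of $P$ to its negative. Then $-w_v$ is an
involutive symmetry of this cone, and acts on the three edges at $v$, say by
$e\mapsto e^*$. \emph{The axis through $e$ continues beyond $v$ along $w_ve^*$.}

If $-1\in\G_v$, then $w_v=-1$ and $e^*=e$. This holds in types $(2,3,4)$, $(2,3,5)$,
and $(2,2,n)$ with $n$ even. In the other types, $(2,3,3)$ and $(2,2,n)$ with $n$
odd, $-w_v$ is the only nontrivial symmetry of the cone. It exchanges the two edges
with equal labels and fixes the third.

Accordingly, we join the two edges with label $3$ at each vertex of type $(2,3,3)$,
and the two edges with label $2$ at each vertex of type $(2,2,n)$ with $n$ odd. This
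partitions the edges of $P$ into \emph{chains}. Each chain has a constant label, and
is an \emph{arc} (with two unjoined ends) or a \emph{loop}. A chain with label
$n\geq4$ is a single edge. A chain is \emph{compact} if it has no ideal end.

An element of $\G$ that carries an edge of an axis $\ell$ into an axis $\ell'$ must
carry $\ell$ to $\ell'$. Hence the orbits of axes correspond bijectively to the
chains, and $\ell/\G_\ell$ is the chain of $\ell$. In particular, $\G_\ell$ is
infinite exactly when the chain is compact. If $F\cong D_n$ is the pointwise
stabilizer of $\ell$, then $\G_\ell/F$ is $D_\infty$ for a compact arc, and $\mZ$ for
a loop.

Call a compact arc \emph{twisted} if it has label $2$ and exactly one of its two ends
has type $(2,3,3)$. Let $\theta$ be the automorphism of $D_2$ that exchanges its two
reflections.

\begin{lemma}\label{twist}
One can take $\alpha=\theta$ for a twisted arc, and $\alpha=1$ for every other
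compact chain.
\end{lemma}

\begin{proof}
For an arc, a minimal translation is the product of two elements that reverse $\ell$
at points lying over the two ends. Consider an end $v$, with terminal edge $e$. If
$-1\in\G_v$, then $-1$ reverses the axis of $e$ and centralizes $\G_e$. If $v$ has
type $(2,2,n)$ with $n$ odd, then $n_e=n$, and the reflection in the face
perpendicular to $e$ does the same. If $v$ has type $(2,3,3)$, then $n_e=2$. Here
$w_v$ reverses the axis and induces $\theta$, because $-w_v$ exchanges the two faces
along $e$. As $\theta^2=1$, this settles the arcs.

A loop has label $3$ or $2$. All automorphisms of $D_3$ are inner, so for label $3$
we can adjust the translating element by $F$ to get $\alpha=1$. For label $2$ we
observe, as in \cite{LMO}, that the loop is a simple closed curve, and so separates
the boundary sphere of $P$. Send the reflections in the faces on one side to $-1$,
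and the others to $1$. Faces on opposite sides meet only along edges with label $2$,
so this defines a homomorphism $\G\to\{\pm1\}$. It distinguishes the two reflections
in $F$, which are therefore not conjugate in $\G$. Since $\alpha$ permutes these
reflections, $\alpha=1$.
\end{proof}

Among the compact chains with label $2$, let $a$, $b$ and $c$ be the numbers of
untwisted arcs, twisted arcs and loops. For $q=0,1$ put
$$\mathcal B_q=\bigoplus_eNK_q(\mZ D_{n_e})\ \oplus\ (a+2c)\cdot NK_q(\mZ D_2)\
\oplus\ b\cdot NK_q(\mZ D_2;\theta),$$
where $e$ runs over the edges with two finite ends and with $n_e=4$ or $n_e\geq6$.

\begin{Thm}\label{main}
For every finite volume Coxeter polyhedron $P\subset\mH^3$, with reflection group
$\G$, we have
$$Wh(\G)\cong\mZ^{\rho_1}\oplus\mathcal B_1,\qquad
\tK_0(\mZ\G)\cong A\oplus\mathcal B_0,\qquad
K_{-1}(\mZ\G)\cong\mZ^{\rho_{-1}},$$
and $K_q(\mZ\G)=0$ for $q\leq-2$. The groups $\mathcal B_0$ and $\mathcal B_1$ are
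torsion.
\end{Thm}

\begin{proof}
Apply Proposition \ref{split}. The first summand is given by Corollary \ref{ranks},
and the others by (B) and Lemma \ref{twist}. By (C), the latter are torsion, vanish
for $q<0$, and vanish for the labels $3$ and $5$.
\end{proof}

\noindent{\it Remark:} The stabilizer belonging to a twisted arc is
$D_4*_{D_2}(D_2\times\mZ_2)$. Its translation subgroup is $D_2\rtimes_\theta\mZ$, and
not $D_2\times\mZ$ as stated in \cite{LMO}; this is why we have kept the twisted
term separate. For $q=0,1$, Lafont and Ortiz showed that both $NK_q(\mZ D_2)$ and
$\Nil_q\big(D_4*_{D_2}(D_2\times\mZ_2)\big)$ are countably infinite direct sums of
copies of $\mZ_2$ (\cite[Lemmas 5.3, 5.4]{LO1}, \cite[Sections 6.2, 6.3]{LO2}). By
this calculation, which \cite{LMO} also quotes, the last two terms of $\mathcal B_q$
are together isomorphic to $(a+b+c)\cdot NK_q(\mZ D_2)$. This is the form given in
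\cite{LMO}: one copy of $NK_q(\mZ D_2)$ for each orbit of axes with label $2$ and
infinite stabilizer.

\section{Appendix: a concrete example}

We revisit the compact cubes of \cite[Example 8]{LMO}. One edge has label $n\geq2$.
The four edges adjacent to it have label $2$, as does the edge opposite to it. The
remaining six edges have label $3$. Let $\G_n$ be the reflection group.

\begin{example}
For $q\leq1$,
$$Wh_q(\G_n)\cong\frac{Wh_q(D_n\times\mZ_2)^2}{Wh_q(D_n)}\oplus NK_q(\mZ D_n)
\oplus M_q,$$
where $M_q=3\cdot NK_q(\mZ D_2)$ for odd $n$, and
$M_q=NK_q(\mZ D_2)\oplus4\cdot NK_q(\mZ D_2;\theta)$ for even $n$.
\end{example}

\begin{proof}
The distinguished edge joins two vertices of type $(2,2,n)$. The other six vertices
have type $(2,3,3)$, with negligible stabilizer $S_4$. So Theorem \ref{graph} gives
the first summand. The distinguished edge is an untwisted arc, and gives the second.
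The six remaining edges with label $3$ form a loop, which contributes nothing. The
opposite edge is an untwisted arc. The four adjacent edges form two untwisted arcs if
$n$ is odd, and four twisted arcs if $n$ is even.
\end{proof}

\end{document}
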